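\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemmA}{Lemma}
\renewcommand{\thelemmA}{\Alph{lemmA}}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\tV}{\widetilde{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\soup}{\widehat{\mathbb{L}}}
\newcommand{\oc}{\widehat{\omega}}

\title{A direct proof of the reinforced loop soup isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to give a short and self-contained proof of a theorem of Chang, Huang, Liu and Zeng: the occupation field of the loops erased by the reinforced Wilson's algorithm has the law of $x^2+y^2$ in the $\HH^{2|2}$-model. The proof is an induction on the number of vertices not yet in the tree, and its main tool is Cramer's rule. It uses neither the representation of the Vertex Reinforced Jump Process as a mixture of Markov processes nor the theory of Poissonian loop soups. The same induction covers the $\HH^{2k|2k}$-models and arbitrary initial local times.
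\end{abstract}

\maketitle

\section{Introduction}
The description of a Euclidean field by a gas of random loops goes back to Symanzik~\cite{Sym68}. For the Gaussian free field it takes an exact form, due to Le Jan~\cite{LJ10}: the occupation field of the Poissonian loop soup of parameter one is half the sum of the squares of two independent free fields. The same occupation field is produced by the loops that Wilson's algorithm~\cite{Wil96} erases while it builds a spanning tree~\cite[Chapter~8]{LJ11}.

This picture has a non-Gaussian counterpart. The free field is replaced by the supersymmetric hyperbolic sigma model, or $\HH^{2|2}$-model~\cite{Zir91,DSZ10}, and the Markov process by the Vertex Reinforced Jump Process~\cite{DV02}. Sabot and Tarr\`es~\cite{ST15} proved that this process is, after a time change, a mixture of Markov processes whose mixing measure is a marginal of the $\HH^{2|2}$-model. Bauerschmidt, Helmuth and Swan~\cite{BHS19,BHS21} derived isomorphism theorems for its local times from the symmetries of the model, without the mixing measure, and asked whether the connection with loop soups extends as well. Following the preprint~\cite{CLZ19}, Chang, Huang, Liu and Zeng~\cite{CHLZ25} gave an answer. They ran Wilson's algorithm along a single reinforced trajectory and proved that the occupation field $\soup_1$ of the erased loops satisfies
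\begin{equation}\label{eq:main}
    \E\bigl[g(\soup_1)\bigr]=\bigl\langle g(x^2+y^2)\bigr\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the $\HH^{2|2}$ expectation pinned at the root.

Their proof, the only one we know of, passes through the Markovian theory. The Sabot--Tarr\`es theorem reduces the problem to a fixed environment. Cycle popping identifies the algorithm in this environment with the usual one. Two theorems of Le Jan lead from there to a Poissonian loop soup and then to a free field. Finally, a supersymmetric Bayes formula returns to the $\HH^{2|2}$-model. This last step uses the explicit mixing measure, and the fact that it has mass one for Grassmann-valued initial local times. We show that all of these ingredients can be dispensed with.

\subsection{Main results}
The note contains the following.
\begin{enumerate}
    \item A proof of~\eqref{eq:main} from the definitions, for every bounded measurable $g$ (Theorem~\ref{th:main}). We show that if the process is at $a$, its squared local times are $s$, and $U$ is the set of vertices not yet in the tree, then the remaining loops have an occupation field with law
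    \begin{equation}\label{eq:intro}
        \frac{D_UF_a(s+\ell)}{F_a(s)}\,m_U(d\ell).
    \end{equation}
    Here $F_a$ is an elementary function, $D_U$ is a determinant of derivatives, and $m_U$ is given by a Gaussian integral. The proof is an induction on $|U|$. At the start of the algorithm, \eqref{eq:intro} is the right-hand side of~\eqref{eq:main} with the fermions integrated out.
    \item The $\HH^{2k|2k}$ version of~\eqref{eq:main}, whose proof is outlined in~\cite[Section~7.2]{CHLZ25}, for arbitrary initial local times (Theorem~\ref{th:general}). It follows from the same induction.
\end{enumerate}

Several of our tools are known, and we reprove them in the few lines they require. The density of a reinforced trajectory appears in~\cite{ST16,Zen16}. The weight of a loop-erased path as a telescoping product of determinants underlies the proofs of Wilson's theorem by Lawler~\cite{Law99} and Marchal~\cite{Mar00}, see also~\cite{KRS13}, and Le Jan's treatment of the Markovian case. Brydges, van der Hofstad and K\"onig~\cite{BHK07}, following Luttinger~\cite{Lut83}, replaced fermions by a determinant of derivatives to find the density of the local times of a Markov chain. As in~\cite{BHS19,BHS21}, we work with the Markov process formed by the walk and its local times. What we add is the formula~\eqref{eq:intro} and the observation that each phase of the algorithm preserves it.

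\subsection{Structure of the paper}
Sections~\ref{sec:backgrounds} and~\ref{sec:wilson} define the field, the process and the algorithm. Section~\ref{sec:determinant} introduces $D_U$ and $m_U$ and proves three lemmas. Section~\ref{sec:isomorphism} contains the induction, and Section~\ref{sec:extensions} the extension to $\HH^{2k|2k}$.

\section{Backgrounds}\label{sec:backgrounds}
Let $V$ be a non-empty finite set, and let $\tV=V\cup\{\delta\}$, where $\delta\notin V$ is the root. Fix weights $W_{ij}=W_{ji}\geq0$ on $\tV$ with $W_{ii}=0$, such that the edges of positive weight form a connected graph. We put $w_{ij}=\frac12W_{ij}$. Sums over $(ij)$ run over unordered pairs in $\tV$. A vector indexed by a subset of $\tV$ is extended by zero.

\subsection{Supersymmetric hyperbolic sigma model}
Each $i\in V$ carries real variables $x_i,y_i$ and anticommuting variables $\xi_i,\eta_i$. All four are set to zero at $\delta$. Let $z_i=(1+x_i^2+y_i^2+2\xi_i\eta_i)^{1/2}$, where smooth functions of the $\xi_i\eta_i$ are defined by their finite Taylor expansions. The $\HH^{2|2}$ expectation pinned at $\delta$ is
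\begin{equation}\label{eq:H22}
    \langle f\rangle=\int\prod_{i\in V}\frac{dx_i\,dy_i}{2\pi}\,\partial_{\xi_i}\partial_{\eta_i}
    \biggl[f\,e^{\sum_{(ij)}W_{ij}(x_ix_j+y_iy_j+\xi_i\eta_j+\xi_j\eta_i-z_iz_j+1)}\prod_{i\in V}\frac1{z_i}\biggr].
\end{equation}
The only fact of Grassmann calculus that we need is
\begin{equation}\label{eq:grassmann}
    \Bigl(\prod_{i\in V}\partial_{\xi_i}\partial_{\eta_i}\Bigr)e^{-\sum_{i,j\in V}\xi_iM_{ij}\eta_j}=\det M.
\end{equation}
This is a polynomial identity in the $M_{ij}$, so these may be commuting operators.

\subsection{Vertex Reinforced Jump Process}
Given initial local times $\vartheta\in(0,\infty)^{\tV}$, the Vertex Reinforced Jump Process $Y$ jumps from $i$ to $j$ at time $\tau$ with rate $W_{ij}L_j(\tau)$, where $L_j(\tau)=\vartheta_j+\int_0^\tau\one_{\{Y_\sigma=j\}}d\sigma$. The rates are bounded on bounded time intervals, so there is no explosion. The following standard fact ensures that the algorithm of Section~\ref{sec:wilson} terminates.

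\begin{lemmA}[Recurrence]\label{lem:recurrence}
Almost surely, $L_j(\infty)=\infty$ for every $j\in\tV$.
\end{lemmA}
\begin{proof}
Let $R_j=\sum_iW_{ij}L_i$. The process $L_j+\one_{\{Y=j\}}/R_j-\vartheta_j\log R_j$ is a submartingale, since its drift is $0$ when $Y=j$ and $W_{ij}(L_j-\vartheta_j)/R_j$ when $Y=i\neq j$. Stopped when $L_j$ reaches a given level, it is bounded above and so has a finite limit. Hence, almost surely, if $L_j$ stays bounded then so does $R_j$, and so does $L_i$ for every neighbor $i$ of $j$. By connectedness $\sum_iL_i$ would stay bounded, which is impossible.
\end{proof}

We use the clock $t=\sum_i(L_i(\tau)^2-\vartheta_i^2)$ of~\cite{ST15}, and set
\begin{equation*}
    Z_t=Y_\tau,\qquad S_i(t)=L_i(\tau)^2=\vartheta_i^2+\int_0^t\one_{\{Z_\sigma=i\}}d\sigma.
\end{equation*}
Then $(Z,S)$ is a Markov process in which $Z$ jumps from $i$ to $j$ with rate $w_{ij}\sqrt{S_j/S_i}$. We write $\mathbb{P}_{a,s}$ and $\E_{a,s}$ when it starts from $Z_0=a$ and $S(0)=s\in(0,\infty)^{\tV}$. Define
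\begin{equation*}
    F_a(s)=e^{-\sum_{(ij)}W_{ij}\sqrt{s_i}\sqrt{s_j}}\prod_{i\in\tV\setminus\{a\}}\frac1{\sqrt{s_i}},\qquad a\in\tV.
\end{equation*}
Since $F_j/F_i=\sqrt{s_j/s_i}$, the jump rate from $i$ to $j$ is $w_{ij}F_j(S)/F_i(S)$. With $\partial_i=\partial/\partial s_i$, we also have the linear system
\begin{equation}\label{eq:system}
    -\partial_iF_i=\sum_{j\in\tV}w_{ij}F_j,\qquad i\in\tV.
\end{equation}

For $a\in B\subsetneq\tV$, let $\Omega(a,B)$ be the set of paths from $a$ stopped on leaving $B$,
\begin{equation*}
    \omega:\ a=i_0\xrightarrow{t_0}i_1\xrightarrow{t_1}\cdots\xrightarrow{t_{n-1}}i_n,\qquad i_0,\dots,i_{n-1}\in B,\quad i_n\notin B,
\end{equation*}
where $t_p>0$ is the holding time at $i_p$. We equip it with the measure $d\omega=\prod_{p<n}w_{i_pi_{p+1}}dt_p$. We write $\omega^+=i_n$ for the endpoint and $\oc_i=\sum_{p<n}t_p\one_{\{i_p=i\}}$ for the occupation field.

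\begin{lemmA}[Density of a trajectory]\label{lem:density}
Under $\mathbb{P}_{a,s}$, the path of $Z$ stopped on leaving $B$ has law
\begin{equation*}
    \frac{F_{\omega^+}(s+\oc)}{F_a(s)}\,d\omega\qquad\text{on }\Omega(a,B).
\end{equation*}
\end{lemmA}
\begin{proof}
By~\eqref{eq:system}, the total jump rate at $i$ is $-\partial_i\log F_i$. Let $e_i$ be the $i$-th unit vector. From the state $(i,s)$, the density for waiting a time $t$ and then jumping to $j$ is
\begin{equation*}
    \frac{F_i(s+te_i)}{F_i(s)}\cdot w_{ij}\frac{F_j(s+te_i)}{F_i(s+te_i)}=w_{ij}\frac{F_j(s+te_i)}{F_i(s)}.
\end{equation*}
These factors telescope along $\omega$, and $Z$ leaves $B$ almost surely by Lemma~\ref{lem:recurrence}.
\end{proof}

\section{Wilson's algorithm with reinforcement}\label{sec:wilson}
The algorithm of~\cite[Section~3.1]{CHLZ25} reads one trajectory of $Z$. It maintains the set $\mathcal{A}\subseteq V$ of \emph{active} vertices, those not yet in the tree, and alternates between two phases until $\mathcal{A}$ is empty.
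\begin{enumerate}
    \item If $Z$ is outside $\mathcal{A}$, it is \emph{invisible}. We wait until it enters $\mathcal{A}$. Nothing is recorded, but the local times keep growing.
    \item If $Z$ is in $\mathcal{A}$, it is \emph{visible}. We follow its path $\omega$ until it leaves $\mathcal{A}$, and erase the loops of $\omega$ in chronological order. The resulting self-avoiding path $\gamma=\LE(\omega)$ is added to the tree, and $\mathcal{A}$ is replaced by $\mathcal{A}\setminus\gamma$.
\end{enumerate}
The branch $\gamma$ is only a sequence of vertices: all the holding times of $\omega$ belong to the erased loops. If the initial active set is $U\subseteq V$ and $\mathcal{A}_t$ is the active set at time $t$, the occupation field of the erased loops is therefore
\begin{equation}\label{eq:Lambda}
    \Lambda_U=\Bigl(\int_0^\infty\one_{\{Z_t=i,\ i\in\mathcal{A}_t\}}\,dt\Bigr)_{i\in V}.
\end{equation}
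The \emph{reinforced loop soup occupation field} is $\soup_1=\Lambda_V$, for the process started at $\delta$.

\begin{rema}
Formula~\eqref{eq:Lambda} makes explicit two conventions used in~\cite{CHLZ25}. Durations are measured with the clock of $Z$, in which the process is a mixture of Markov processes. The last holding time at a vertex of $\gamma$ is part of the loop erased there, which may be a loop without jumps.
\end{rema}

\section{A determinant of derivatives}\label{sec:determinant}
For $U\subseteq V$, consider the matrix, the polynomial and the differential operator
\begin{equation*}
    M_U(\lambda)=\bigl(\lambda_i\one_{\{i=j\}}-w_{ij}\bigr)_{i,j\in U},\qquad P_U(\lambda)=\det M_U(\lambda),\qquad D_U=P_U(-\partial).
\end{equation*}
Let $m_U$ be the measure on $[0,\infty)^U$ which is the image of
\begin{equation*}
    e^{\sum_{i,j\in U}w_{ij}(x_ix_j+y_iy_j)}\prod_{i\in U}\frac{dx_i\,dy_i}{\pi}
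\end{equation*}
under $\ell=(x_i^2+y_i^2)_{i\in U}$. By convention $P_\emptyset=1$ and $m_\emptyset$ is the unit mass at $0$. If $\lambda_i>\sum_jw_{ij}$ for all $i$, then $M_U(\lambda)$ is positive definite, and Gaussian integration gives
\begin{equation}\label{eq:laplace}
    \int e^{-\lambda\cdot\ell}\,m_U(d\ell)=\frac1{P_U(\lambda)}.
\end{equation}

The operator $D_V$ and the measure $m_V$ are the fermionic and bosonic parts of~\eqref{eq:H22}.

\begin{lemm}[Integrating out the fermions]\label{lem:fermions}
Whenever one of the two sides converges absolutely,
\begin{equation*}
    \bigl\langle g(x^2+y^2)\bigr\rangle=\frac1{F_\delta(\one)}\int g(\ell)\,D_VF_\delta(\one+\ell)\,m_V(d\ell).
\end{equation*}
\end{lemm}
\begin{proof}
Put $\ell=x^2+y^2$, so that $z_i^2=1+\ell_i+2\xi_i\eta_i$. By Taylor expansion,
\begin{equation*}
    e^{-\sum_{(ij)}W_{ij}(z_iz_j-1)}\prod_{i\in V}\frac1{z_i}=\frac{F_\delta(z^2)}{F_\delta(\one)}=\frac{\bigl(e^{2\sum_{i\in V}\xi_i\eta_i\partial_i}F_\delta\bigr)(\one+\ell)}{F_\delta(\one)}.
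\end{equation*}
The only other factor of~\eqref{eq:H22} containing fermions is $e^{\sum_{i,j\in V}W_{ij}\xi_i\eta_j}$. So~\eqref{eq:grassmann} applies with $M=2M_V(-\partial)$ and produces $2^{|V|}D_V$. The constant $2^{|V|}$ and the remaining factors in $x,y$ form $m_V$.
\end{proof}

The next lemma handles the visible phases. For $a\in U\subseteq V$, let $\Gamma(a,U)$ be the set of self-avoiding paths $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=a$, with $\gamma_0,\dots,\gamma_{n-1}\in U$, and with endpoint $\gamma^+=\gamma_n\in\tV\setminus U$. Put $w(\gamma)=\prod_{p<n}w_{\gamma_p\gamma_{p+1}}$. Let $\rho_\gamma$ be the image under $\omega\mapsto\oc$ of the measure $\one_{\{\LE(\omega)=\gamma\}}d\omega$ on $\Omega(a,U)$.

\begin{lemm}[Removing a branch]\label{lem:branch}
For $a\in U\subseteq V$, with $*$ denoting convolution,
\begin{gather}
    \rho_\gamma*m_{U\setminus\gamma}=w(\gamma)\,m_U\qquad\text{for all }\gamma\in\Gamma(a,U),\label{eq:bosons}\\
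    \sum_{\gamma\in\Gamma(a,U)}w(\gamma)\,D_{U\setminus\gamma}F_{\gamma^+}=D_UF_a.\label{eq:fermions}
\end{gather}
\end{lemm}
\begin{proof}
Both identities come from the classical formula~\eqref{eq:LERW} below, read once as a Laplace transform and once with $\lambda=-\partial$.

Let $\lambda_i>\sum_jw_{ij}$ for all $i$. Integrating $e^{-\lambda\cdot\oc}d\omega$ over the holding times gives a weight $1/\lambda_i$ to each stay at $i$ and $w_{ij}$ to each jump from $i$ to $j$. By the Neumann series, the paths from $i$ to $j$ inside $U$ have total weight $(M_U^{-1})_{ij}$. Put $U_p=U\setminus\{\gamma_0,\dots,\gamma_{p-1}\}$. A path has loop erasure $\gamma$ exactly when it consists, for $p=0,\dots,n-1$ in turn, of a path from $\gamma_p$ to $\gamma_p$ inside $U_p$ followed by a jump to $\gamma_{p+1}$. This decomposition is unique, since that jump is the last departure from $\gamma_p$. By Cramer's rule,
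\begin{equation}\label{eq:LERW}
    \int e^{-\lambda\cdot\ell}\rho_\gamma(d\ell)=w(\gamma)\prod_{p<n}\bigl(M_{U_p}^{-1}\bigr)_{\gamma_p\gamma_p}=w(\gamma)\prod_{p<n}\frac{P_{U_{p+1}}(\lambda)}{P_{U_p}(\lambda)}=w(\gamma)\frac{P_{U\setminus\gamma}(\lambda)}{P_U(\lambda)}.
\end{equation}
In view of~\eqref{eq:laplace}, the two sides of~\eqref{eq:bosons} have the same Laplace transform, so they are equal.

Now sum~\eqref{eq:LERW} over the $\gamma$ ending at a given $b\notin U$. The left-hand side becomes the weight of all paths in $\Omega(a,U)$ ending at $b$, which is $\sum_{c\in U}(M_U^{-1})_{ac}w_{cb}$. If $C=P_UM_U^{-1}$ denotes the adjugate of $M_U$, we get
\begin{equation*}
    \sum_{\gamma:\,\gamma^+=b}w(\gamma)P_{U\setminus\gamma}(\lambda)=\sum_{c\in U}C_{ac}(\lambda)\,w_{cb}.
\end{equation*}
Both sides are polynomials, so we may substitute $\lambda=-\partial$. Apply the resulting operators to $F_b$ and sum over $b\notin U$. By~\eqref{eq:system}, we have $\sum_{b\notin U}w_{cb}F_b=\sum_{j\in U}M_U(-\partial)_{cj}F_j$ for $c\in U$. Hence the left-hand side of~\eqref{eq:fermions} equals
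\begin{equation*}
    \sum_{c,j\in U}C_{ac}(-\partial)\,M_U(-\partial)_{cj}\,F_j=P_U(-\partial)F_a.\qedhere
\end{equation*}
\end{proof}

For the invisible phases, it is enough to differentiate the fact that a probability measure has mass one.

\begin{lemm}[Mean value property]\label{lem:mean}
Let $a\in B\subsetneq\tV$, and let $D$ be a differential operator with constant coefficients. For all $s\in(0,\infty)^{\tV}$,
\begin{equation*}
    DF_a(s)=\int_{\Omega(a,B)}DF_{\omega^+}(s+\oc)\,d\omega.
\end{equation*}
\end{lemm}
\begin{proof}
For $D=1$ this follows from Lemma~\ref{lem:density}, so we only have to justify differentiating under the integral sign. Each $F_b$ extends holomorphically to $\{\operatorname{Re}s_j>0\text{ for all }j\}$. Writing $\sqrt{s_j}=\alpha_j+\mathrm{i}\beta_j$ with $\alpha_j>|\beta_j|$, we have
\begin{equation*}
    \operatorname{Re}(\sqrt{s_i}\sqrt{s_j})=\alpha_i\alpha_j-\beta_i\beta_j\geq\sqrt{(\alpha_i^2-\beta_i^2)(\alpha_j^2-\beta_j^2)}=\sqrt{\operatorname{Re}s_i\operatorname{Re}s_j},
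\end{equation*}
so $|F_b(s)|\leq F_b(\operatorname{Re}s)$. Moreover $F_b$ is non-increasing in each real variable. On $\{\operatorname{Re}s_j>\varepsilon\text{ for all }j\}$, the holomorphic integrand $F_{\omega^+}(s+\oc)$ is thus dominated by the integrable function $F_{\omega^+}(\varepsilon\one+\oc)$. Cauchy's estimates then dominate its derivatives locally uniformly.
\end{proof}

\section{Isomorphism theorem for the reinforced loop soup}\label{sec:isomorphism}
\subsection{Statement of the theorem}
The following is the main theorem of~\cite{CHLZ25}, stated in Section~6.1 there for smooth $g$ with rapid decay.

\begin{theo}[Reinforced loop soup isomorphism]\label{th:main}
Let $\soup_1$ be the reinforced loop soup occupation field with initial local times $\one$. For every bounded measurable function $g$ on $[0,\infty)^V$,
\begin{equation*}
    \E_{\delta,\one}\bigl[g(\soup_1)\bigr]=\bigl\langle g\bigl((x_i^2+y_i^2)_{i\in V}\bigr)\bigr\rangle.
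\end{equation*}
\end{theo}

\subsection{Proof of the theorem}
We compute the law of the occupation field from any starting state.

\begin{prop}[Law of the occupation field]\label{prop:law}
For all $U\subseteq V$ and $a\in\tV$, the function $D_UF_a$ is non-negative. For all $s\in(0,\infty)^{\tV}$ and all measurable $g\geq0$,
\begin{equation}\label{eq:law}
    F_a(s)\,\E_{a,s}\bigl[g(\Lambda_U)\bigr]=\int g(\ell)\,D_UF_a(s+\ell)\,m_U(d\ell).
\end{equation}
\end{prop}
\begin{proof}
For $U=\emptyset$ we have $D_UF_a=F_a>0$, and both sides of~\eqref{eq:law} equal $F_a(s)g(0)$. Let $U\neq\emptyset$, and assume the proposition for all proper subsets of $U$. All the integrands below are non-negative, so the order of integration is free.

$\bullet$ \emph{Visible phase: $a\in U$.} By~\eqref{eq:fermions} and the induction hypothesis, $D_UF_a\geq0$. The process follows a path $\omega\in\Omega(a,U)$, which contributes $\oc$ to $\Lambda_U$. It then starts afresh from $(\gamma^+,s+\oc)$ with the smaller active set $U\setminus\gamma$, where $\gamma=\LE(\omega)$. Using in turn Lemma~\ref{lem:density}, the induction hypothesis, \eqref{eq:bosons} and~\eqref{eq:fermions}, we obtain
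\begin{align*}
    F_a(s)\,\E_{a,s}\bigl[g(\Lambda_U)\bigr]
    &=\sum_{\gamma\in\Gamma(a,U)}\int F_{\gamma^+}(s+\ell')\,\E_{\gamma^+,s+\ell'}\bigl[g(\ell'+\Lambda_{U\setminus\gamma})\bigr]\,\rho_\gamma(d\ell')\\
    &=\sum_{\gamma\in\Gamma(a,U)}\iint g(\ell'+\ell'')\,D_{U\setminus\gamma}F_{\gamma^+}(s+\ell'+\ell'')\,m_{U\setminus\gamma}(d\ell'')\,\rho_\gamma(d\ell')\\
    &=\int g(\ell)\sum_{\gamma\in\Gamma(a,U)}w(\gamma)\,D_{U\setminus\gamma}F_{\gamma^+}(s+\ell)\,m_U(d\ell)\\
    &=\int g(\ell)\,D_UF_a(s+\ell)\,m_U(d\ell).
\end{align*}

$\bullet$ \emph{Invisible phase: $a\notin U$.} Let $B=\tV\setminus U$. The process follows a path $\omega\in\Omega(a,B)$, which contributes nothing to $\Lambda_U$. Since $\omega^+\in U$, the case just proved applies at $\omega^+$. In particular $D_UF_a\geq0$ by Lemma~\ref{lem:mean}. Using in turn Lemma~\ref{lem:density}, the case just proved and Lemma~\ref{lem:mean}, we obtain
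\begin{align*}
    F_a(s)\,\E_{a,s}\bigl[g(\Lambda_U)\bigr]
    &=\int_{\Omega(a,B)}F_{\omega^+}(s+\oc)\,\E_{\omega^+,s+\oc}\bigl[g(\Lambda_U)\bigr]\,d\omega\\
    &=\int g(\ell)\int_{\Omega(a,B)}D_UF_{\omega^+}(s+\ell+\oc)\,d\omega\;m_U(d\ell)\\
    &=\int g(\ell)\,D_UF_a(s+\ell)\,m_U(d\ell).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $U=V$, $a=\delta$ and $s=\one$ in Proposition~\ref{prop:law}. It shows that
\begin{equation*}
    \frac{D_VF_\delta(\one+\ell)}{F_\delta(\one)}\,m_V(d\ell)
\end{equation*}
is a probability measure, namely the law of $\soup_1$. By Lemma~\ref{lem:fermions}, the integral of $g$ against this measure is $\langle g(x^2+y^2)\rangle$.
\end{proof}

\begin{rema}
The normalization $\langle1\rangle=1$, obtained by supersymmetric localization in~\cite{DSZ10}, was not used: it is the case $g=1$ of the theorem. To compare with the proof in~\cite{CHLZ25}, note that $F_\delta(\one+\ell)/F_\delta(\one)$, for $\ell\in[0,\infty)^V$, is the Laplace transform of the random potential of~\cite{STZ17}. The operator $-\partial_i$ thus stands for the total jump rate at $i$ in the random environment, and the system~\eqref{eq:system} takes the place of the mixture theorem.
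\end{rema}

\section{Some extensions}\label{sec:extensions}
Fix an integer $k\geq1$ and initial local times $\vartheta$. Following~\cite[Section~7.1]{CHLZ25}, run $k$ rounds of the algorithm along one trajectory started at $\delta$. After each round, the process stays invisible until it is at $\delta$, and the active set is then reset to $V$.\footnote{When a round ends at $\delta$, one may instead wait for the next return to $\delta$. This inserts invisible phases with $B=\{\delta\}$ and $B=V$ in the proof, and does not change the result.} Let $\soup_k$ be the total occupation field of the erased loops. The further cutting of these loops in~\cite{CHLZ25} does not affect it.

For the $\HH^{2k|2k}$-model, take $k$ copies $(x^q,y^q,\xi^q,\eta^q)_{1\leq q\leq k}$ of the variables, all zero at $\delta$. Put
\begin{equation*}
    X_i\cdot X_j=\sum_{q=1}^k\bigl(x_i^qx_j^q+y_i^qy_j^q+\xi_i^q\eta_j^q+\xi_j^q\eta_i^q\bigr),\qquad z_i=(\vartheta_i^2+X_i\cdot X_i)^{1/2},
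\end{equation*}
and
\begin{equation*}
    \langle f\rangle_{k,\vartheta}=\int\prod_{i\in V}\prod_{q=1}^k\frac{dx_i^q\,dy_i^q}{2\pi}\,\partial_{\xi_i^q}\partial_{\eta_i^q}
    \biggl[f\,e^{\sum_{(ij)}W_{ij}(X_i\cdot X_j-z_iz_j+\vartheta_i\vartheta_j)}\prod_{i\in V}\frac{\vartheta_i}{z_i}\biggr].
\end{equation*}
For $\vartheta=\one$ this is the normalized $\HH^{2k|2k}$ expectation pinned at $\delta$.

\begin{theo}[Isomorphism for integer parameters]\label{th:general}
For every bounded measurable function $g$ on $[0,\infty)^V$,
\begin{equation*}
    \E_{\delta,\vartheta^2}\bigl[g(\soup_k)\bigr]
    =\frac1{F_\delta(\vartheta^2)}\int g(\ell)\,D_V^kF_\delta(\vartheta^2+\ell)\,m_V^{*k}(d\ell)
    =\Bigl\langle g\Bigl(\sum_{q=1}^k\bigl((x^q)^2+(y^q)^2\bigr)\Bigr)\Bigr\rangle_{k,\vartheta}.
\end{equation*}
\end{theo}
\begin{proof}
Let $\Lambda_{U,r}$ be the occupation field obtained by running the algorithm from the active set $U$ and then performing $r$ further rounds. We claim that $D_UD_V^rF_a\geq0$ and that, for $g\geq0$,
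\begin{equation*}
    F_a(s)\,\E_{a,s}\bigl[g(\Lambda_{U,r})\bigr]=\int g(\ell)\,D_UD_V^rF_a(s+\ell)\,(m_U*m_V^{*r})(d\ell).
\end{equation*}
For $r=0$ this is Proposition~\ref{prop:law}. Let $r\geq1$ and assume the claim for $r-1$. The claim for $(\emptyset,r)$ at $a=\delta$ is the claim for $(V,r-1)$ at $\delta$. It extends to $a\neq\delta$ by the computation for the invisible phase, with $B=V$ and $D=D_V^r$ in Lemma~\ref{lem:mean}. The induction on $|U|$ now runs as in Proposition~\ref{prop:law}. In the visible phase, convolve~\eqref{eq:bosons} with $m_V^{*r}$ and apply $D_V^r$ to~\eqref{eq:fermions}. In the invisible phase, use Lemma~\ref{lem:mean} with $D=D_UD_V^r$. This proves the claim. Its case $U=V$, $r=k-1$, $a=\delta$, $s=\vartheta^2$ gives the first equality.

For the second, argue as in Lemma~\ref{lem:fermions}, with $\ell=\sum_q((x^q)^2+(y^q)^2)$. The weight is $e^{\sum_{(ij)}W_{ij}X_i\cdot X_j}$ times
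\begin{equation*}
    \frac{F_\delta(z^2)}{F_\delta(\vartheta^2)}=\frac1{F_\delta(\vartheta^2)}\Bigl(\prod_{q=1}^ke^{2\sum_{i\in V}\xi_i^q\eta_i^q\partial_i}F_\delta\Bigr)(\vartheta^2+\ell).
\end{equation*}
By~\eqref{eq:grassmann}, each copy of the fermions contributes $2^{|V|}D_V$. Each copy of the bosons contributes a convolution factor $2^{-|V|}m_V$.
\end{proof}

\end{document}
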